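# A short proof of the fractional Brownian limit for the current and the tagged particle in symmetric exclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peligrad and Sethuraman proved that, in the stationary nearest-neighbour symmetric exclusion process on $\mathbb Z$, the rescaled current and tagged particle converge in the uniform topology to fractional Brownian motion with Hurst index $1/4$. We give a short proof of the whole theorem, including the finite-dimensional convergence. Given the stirring clocks, an increment of the current is a signed sum of i.i.d. variables. The *numbers of terms* in the sums for disjoint time intervals are independent. This gives Chentsov's tightness criterion directly in continuous time, from the same variance bound that gives the central limit theorem.

## 1. The theorem and earlier work

Attach independent Poisson clocks of rate $1/2$ to the bonds $(x,x+1)$ of $\mathbb Z$. Fix $\rho\in(0,1)$, and let $\eta_0(x)$, $x\in\mathbb Z$, be i.i.d. Bernoulli$(\rho)$ variables independent of the clocks. The exclusion process $\eta_t$ evolves by exchanging the values at $x$ and $x+1$ whenever the clock of that bond rings. Sites with value $1$ carry particles. A particle moves only when exchanged with an empty site, so the particles keep their order.

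Let $J(t)$ be the net number of particles that cross from $0$ to $1$ by time $t$. Let $X(t)$ be the position of the tagged particle, which is initially the first particle to the left of $1/2$. For $t\in[0,1]$ put
$$
J_\lambda(t)=\lambda^{-1/4}J(\lambda t),\qquad X_\lambda(t)=\lambda^{-1/4}X(\lambda t).
$$
Let $B$ be fractional Brownian motion with Hurst index $1/4$: the continuous centred Gaussian process with covariance $\frac12(\sqrt s+\sqrt t-\sqrt{|t-s|})$. Write $\|\cdot\|$ for the supremum norm on $[0,1]$, and set
$$
\sigma_J^2=\sqrt{2/\pi}\,\rho(1-\rho),\qquad \sigma_X=\sigma_J/\rho .
$$

**Theorem** (Peligrad–Sethuraman [11]). *As $\lambda\to\infty$,*
$$
J_\lambda\Rightarrow\sigma_JB\qquad\text{and}\qquad X_\lambda\Rightarrow\sigma_XB
$$
*in $D[0,1]$ with the uniform topology. Moreover, $\|J_\lambda-\rho X_\lambda\|\to0$ in probability.*

As usual, weak convergence in the uniform topology is tested on bounded, norm-continuous functionals that are measurable for the coordinate $\sigma$-field. For a continuous limit this is equivalent to weak convergence in the Skorokhod topology, because Skorokhod convergence to a continuous function is uniform [2, §§12, 15].

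### Earlier work

The central limit theorems at a single time are due to Arratia [1], Rost–Vares [12] and De Masi–Ferrari [3]. The functional theorem was conjectured by Spohn [14, Conjecture 6.5] and proved in [11]. That proof quotes finite-dimensional convergence from the literature, in particular [9], and then takes four steps.

1. It bounds higher moments of $J$, using Liggett's many-particle correlation inequality and the inequalities of Rosenthal and Marcinkiewicz.
2. It proves tightness along integer times with the Móricz–Serfling–Stout maximal inequality.
3. It controls $J$ and $X$ between integer times by two martingale decompositions. The second uses the environment seen from the tagged particle.
4. It compares $X$ with $J$ at integer times through the particle spacings, following Dürr–Goldstein–Lebowitz [4].

Later path-level results address harder questions with heavier tools. Erhard–Franco–Xu [5] prove tightness of the nonequilibrium current using multi-time correlation estimates. Xue–Zhao [15] prove sample-path moderate deviations. The 2026 lecture notes [13] treat the single-time limit and quote the functional theorem. The proof in [11] is the simplest earlier one I know.

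### What is new

The contribution is the proof, which rests on two observations.

* **One inequality replaces steps 1–3.** For all real $0\le r\le s\le t$,
$$
E\big[(J(s)-J(r))^4\,(J(t)-J(s))^4\big]\le 27\,(s-r)(t-s).\tag{1}
$$
This bound is invariant under the rescaling. The only correlation estimate it needs concerns two stirring paths.
* **One union bound replaces step 4.** It works directly in continuous time. It also gives the rate $\|J_\lambda-\rho X_\lambda\|=O_P(\lambda^{-1/8}\sqrt{\log\lambda})$.

The proof uses no time discretisation, martingale decomposition or environment process, and it quotes no limit theorem or estimate for the exclusion process.

Several ingredients are classical, and we prove what we need of them. The stirring construction is due to Harris [6]. The representation of the current and the variance bound in §2 come from [1, 3]. Inequality (4) and its proof are the two-particle case of Liggett's inequality [10, Chapter VIII]. The counting relation between current and tagged particle in §4 appears in various forms in [3, 4, 8].

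### Tools

Besides the central limit theorem for simple random walk, we use two textbook results. Put $\omega_j=\eta_0(j)-\rho$.

**Hoeffding's inequality** [7]. If $S$ is a sum of $n\ge1$ terms $\pm\omega_j$, with fixed signs and distinct indices, then
$$
P(|S|>a)\le 2e^{-2a^2/n}\qquad(a>0).\tag{H}
$$
Integrating against $8a^7\,da$ gives $ES^8\le 3n^4$.

**Chentsov's criterion** [2, Theorem 13.5, in its moment form]. Let $Z_\lambda$ be processes in $D[0,1]$ whose finite-dimensional distributions converge to those of a continuous process $Z$. Suppose there is a constant $C$ such that
$$
E\big[(Z_\lambda(s)-Z_\lambda(r))^4(Z_\lambda(t)-Z_\lambda(s))^4\big]\le C(t-r)^2
$$
for all $\lambda$ and all $0\le r\le s\le t\le1$. Then $Z_\lambda\Rightarrow Z$.

## 2. Stirring and crossing numbers

Put label $j$ at site $j$, for every $j\in\mathbb Z$. Whenever a clock rings, exchange the two labels at the ends of its bond. Let $\xi_t(j)$ be the position of label $j$ at time $t$. Up to any finite time, the bonds that have not rung cut $\mathbb Z$ into finite intervals, so $\xi_t$ is a well-defined bijection of $\mathbb Z$.

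Each displacement $\xi_t(j)-j$ is a copy of the rate-one simple symmetric random walk $W_t$, and
$$
\eta_t(\xi_t(j))=\eta_0(j).
$$
Let $\mathcal G$ be the $\sigma$-field of the clocks. The label paths are $\mathcal G$-measurable, and $(\omega_j)$ is independent of $\mathcal G$.

Put $f_t(j)=\mathbf 1\{\xi_t(j)>0\}-\mathbf 1\{j>0\}$. The function $f_t$ changes only when the clock of $(0,1)$ rings. Then one label $j$ crosses to the right and one label $k$ crosses to the left, and $J$ changes by $\eta_0(j)-\eta_0(k)=\omega_j-\omega_k$. Hence $f_t$ has finite support, $\sum_jf_t(j)=0$, and
$$
J(t)=\sum_j f_t(j)\,\omega_j.\tag{2}
$$
For $s\le t$, the number of labels that are on different sides of $1/2$ at times $s$ and $t$ is
$$
N(s,t)=\sum_j\big(f_t(j)-f_s(j)\big)^2.\tag{3}
$$
Thus, *given $\mathcal G$, the increment $J(t)-J(s)$ is a signed sum of $N(s,t)$ distinct variables $\omega_j$.*

**Lemma.**

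(a) *For $r\le s\le t$, the variables $N(r,s)$ and $N(s,t)$ are independent, and $N(s,t)$ has the law of $N(0,t-s)$.*

(b) *$E\,N(0,t)^2\le 3t$ for every $t\ge0$, and $N(0,t)/\sqrt t\to\sqrt{2/\pi}$ in probability as $t\to\infty$.*

*Proof.* (a) Every site carries exactly one label at time $s$. So $N(s,t)$ counts the sites $x$ such that the stirring path started from $x$ at time $s$ is on the other side of $1/2$ at time $t$. This count depends only on the clocks in $(s,t]$, in the same way that $N(0,t-s)$ depends on the clocks in $(0,t-s]$. Both claims follow.

(b) Let $u_t(x)=P(x+W_t>0)$. We first show that
$$
P\big(\xi_t(j)>0,\ \xi_t(k)>0\big)\le u_t(j)\,u_t(k)\qquad(j\ne k).\tag{4}
$$
The pair $(\xi_s(j),\xi_s(k))$ is a Markov chain with a bounded generator $Q$. It moves like two independent walks, except that at adjacent sites the two jumps onto each other are replaced by a swap. The function $F_r(x,y)=u_r(x)u_r(y)$ solves the backward equation for two independent walks, and a swap does not change it. Therefore
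$$
(\partial_r-Q)F_r(x,y)=\tfrac12\mathbf 1\{|x-y|=1\}\,\big[F_r(x,x)+F_r(y,y)-2F_r(x,y)\big].
$$
The bracket equals $(u_r(x)-u_r(y))^2\ge0$. So $s\mapsto EF_{t-s}(\xi_s(j),\xi_s(k))$ is nonincreasing. Comparing $s=t$ with $s=0$ gives (4).

Since $\sum_jf_t(j)=0$, we have $N(0,t)=2K$, where $K=\sum_{j\le0}\mathbf 1\{\xi_t(j)>0\}$. Put $m_t=E|W_t|$. Then
$$
EK=\sum_{n\ge0}P(W_t>n)=m_t/2,
$$
and expanding the square and using (4) gives $EK^2\le EK+(EK)^2$. Hence
$$
E\,N(0,t)=m_t,\qquad \operatorname{Var}N(0,t)\le 2m_t .
$$
As $W_t$ is integer-valued and $EW_t^2=t$, both $m_t\le t$ and $m_t^2\le t$. Thus
$$
E\,N(0,t)^2\le m_t^2+2m_t\le3t.
$$
Finally, $W_t/\sqrt t$ is bounded in $L^2$, so the central limit theorem gives $m_t/\sqrt t\to\sqrt{2/\pi}$. The variance of $N(0,t)/\sqrt t$ is at most $2/\sqrt t$, and convergence in probability follows. ∎

## 3. The current

**Finite-dimensional distributions.** For $s\le t$, polarisation in (3) and the Lemma give
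$$
\begin{aligned}
\lambda^{-1/2}\sum_jf_{\lambda s}(j)f_{\lambda t}(j)
&=\frac{N(0,\lambda s)+N(0,\lambda t)-N(\lambda s,\lambda t)}{2\sqrt\lambda}\\
&\longrightarrow\sqrt{2/\pi}\;E[B(s)B(t)]
\end{aligned}\tag{5}
$$
in probability. Fix times $t_1,\dots,t_n\in[0,1]$ and real numbers $\theta_1,\dots,\theta_n$. By (2),
$$
\sum_p\theta_pJ_\lambda(t_p)=\sum_jc_j\omega_j,\qquad c_j=\lambda^{-1/4}\sum_p\theta_pf_{\lambda t_p}(j).
$$
The coefficients are $\mathcal G$-measurable and satisfy $|c_j|\le\lambda^{-1/4}\sum_p|\theta_p|$. By (5),
$$
V_\lambda:=\rho(1-\rho)\sum_jc_j^2\ \longrightarrow\ v:=\operatorname{Var}\Big(\sigma_J\sum_p\theta_pB(t_p)\Big)
$$
in probability. As $z\to0$, we have $Ee^{iz\omega_0}=\exp\{-\frac12\rho(1-\rho)z^2(1+O(|z|))\}$. Consequently
$$
E\Big[e^{i\sum_jc_j\omega_j}\,\Big|\,\mathcal G\Big]=\exp\Big\{-\tfrac12V_\lambda\big(1+O(\lambda^{-1/4})\big)\Big\}\longrightarrow e^{-v/2}
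$$
in probability, where the implied constant is deterministic. Take expectations and use bounded convergence. The finite-dimensional distributions of $J_\lambda$ therefore converge to those of $\sigma_JB$.

**Proof of (1).** By (2), (3) and the moment bound following (H),
$$
E\big[(J(t)-J(s))^8\mid\mathcal G\big]\le3N(s,t)^4 .
$$
Apply the Cauchy–Schwarz inequality conditionally on $\mathcal G$, and then the Lemma:
$$
\begin{aligned}
E\big[(J(s)-J(r))^4(J(t)-J(s))^4\big]
&\le 3\,E\big[N(r,s)^2N(s,t)^2\big]\\
&=3\,E\big[N(r,s)^2\big]\,E\big[N(s,t)^2\big]\\
&\le27\,(s-r)(t-s).
\end{aligned}
$$
The powers of $\lambda$ cancel on rescaling, so (1) also holds for every $J_\lambda$. Since $(s-r)(t-s)\le(t-r)^2$, Chentsov's criterion gives $J_\lambda\Rightarrow\sigma_JB$.

## 4. The tagged particle

Let $I_x$ be the set of $|x|$ sites between the bonds $(0,1)$ and $(x,x+1)$. That is, $I_x=\{1,\dots,x\}$ for $x>0$, $I_x=\{x+1,\dots,0\}$ for $x<0$, and $I_0=\varnothing$. Put
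$$
S_t(x)=\operatorname{sgn}(x)\sum_{y\in I_x}\big(\eta_t(y)-\rho\big).
$$

Number the particles from left to right, giving the tagged particle number $0$. At time $t$, the first particle to the left of $1/2$ has number $-J(t)$. If $X(t)>0$, then $I_{X(t)}$ contains exactly the $J(t)$ particles numbered $1-J(t),\dots,0$. If $X(t)\le0$, it contains exactly the $-J(t)$ particles numbered $1,\dots,-J(t)$. In both cases,
$$
J(t)-\rho X(t)=S_t(X(t)).\tag{6}
$$

Fix $x\ne0$. The set of labels in $I_x$ changes only when one of its two boundary clocks rings. Let $R_x$ be the number of such rings during $[0,\lambda]$, so that $ER_x=\lambda$. Given $\mathcal G$, the path $(S_t(x))_{t\le\lambda}$ runs through a fixed list of $1+R_x$ signed sums, each of $|x|$ distinct variables $\omega_j$. Apply (H) to each sum and average over the clocks:
$$
P\Big(\sup_{t\le\lambda}|S_t(x)|>a\Big)\le2(1+\lambda)\,e^{-2a^2/|x|}.
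$$
Take $a=\varepsilon(|x|+\lambda^{1/4})$, so that $a^2/|x|\ge\varepsilon^2(|x|+\lambda^{1/4})$, and sum over $x\neq0$. It follows that
$$
|S_t(x)|\le\varepsilon\big(|x|+\lambda^{1/4}\big)\quad\text{for all }x\in\mathbb Z\text{ and }t\in[0,\lambda],\tag{7}
$$
except on an event of probability at most
$$
4(1+\lambda)\sum_{n\ge1}e^{-2\varepsilon^2(n+\lambda^{1/4})}\le2\varepsilon^{-2}(1+\lambda)\,e^{-2\varepsilon^2\lambda^{1/4}}.
$$
Choose $\varepsilon=\lambda^{-1/8}\sqrt{\log\lambda}$. The last bound becomes $2(1+\lambda)\lambda^{-7/4}/\log\lambda$, which tends to $0$.

Write $\Delta_\lambda=\|J_\lambda-\rho X_\lambda\|$. When (7) holds, we may put $x=X(t)$ and use (6) to get
$$
\Delta_\lambda\le\varepsilon\big(\|X_\lambda\|+1\big)\le\varepsilon\big(\rho^{-1}\|J_\lambda\|+\rho^{-1}\Delta_\lambda+1\big).
$$
For large $\lambda$ we have $\varepsilon\le\rho/2$. So, with probability tending to one,
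$$
\Delta_\lambda\le2\varepsilon\big(\rho^{-1}\|J_\lambda\|+1\big).
$$
By §3, $\|J_\lambda\|$ converges in law. Hence $\Delta_\lambda=O_P(\lambda^{-1/8}\sqrt{\log\lambda})$, and in particular $\Delta_\lambda\to0$ in probability. Together with $J_\lambda\Rightarrow\sigma_JB$, this gives $X_\lambda\Rightarrow\rho^{-1}\sigma_JB=\sigma_XB$. The Theorem is proved. ∎

**Remark.** The two limits hold jointly, with the same $B$, and on any interval $[0,T]$ by scaling. They also hold if the tagged particle starts at the origin, that is, under $P^*=P(\,\cdot\mid\eta_0(0)=1)$. Indeed, by (2), setting $\eta_0(0)=1$ changes $J$ by at most $1$, uniformly in time. The estimate on $\Delta_\lambda$ carries over because $P^*\le\rho^{-1}P$.
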